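\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem*{notations}{Notations}
\newtheorem*{convention}{Convention}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
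\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\Hom}{Hom}

\title{Generalized injectivity for arbitrary generic inducing data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a quasi-split reductive group over a non-Archimedean local field. We prove that every representation parabolically induced from an irreducible generic representation contains exactly one generic costandard module, and we compute its Langlands data. We also give a necessary and sufficient condition for the generic subquotient to be a subrepresentation. The generalized injectivity conjecture, proved by Dijols in classical types and by Solleveld in general, is the special case of standard modules. Finally, we show that a generic standard module can have an irreducible subrepresentation outside the $L$-packet of its generic subquotient.
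\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $F$ be a non-Archimedean local field of any characteristic, and let $G$ be the group of $F$-points of a connected quasi-split reductive group, with a fixed Whittaker datum. Take a parabolic subgroup $P=MU$ and an irreducible generic representation $\tau$ of $M$. By a theorem of Rodier \cite{Ro}, $I_P^G(\tau)$ has a single generic irreducible subquotient $\pi_0$. If $\tau$ is a tempered representation twisted by an element of the positive (resp.\ negative) Weyl chamber, $I_P^G(\tau)$ is called a \emph{standard} (resp.\ \emph{costandard}) module.

Casselman and Shahidi \cite{CS} conjectured that $\pi_0$ is a subrepresentation whenever $I_P^G(\tau)$ is standard, and proved this for cuspidal $\tau$. For $GL_n$ it follows from \cite{JS}. Hanzer \cite{Ha} treated classical groups. Dijols \cite[Theorem 1.1]{D} proved the conjecture for groups whose root system is of classical type, and Solleveld \cite[Theorem D]{So2} proved it for all quasi-split groups.

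These theorems concern standard modules. For other induced representations $\pi_0$ may or may not be a subrepresentation. Dijols raises the problem of deciding when it is, and gives sufficient conditions for cuspidal $\tau$ in classical types \cite[Theorem 6.1]{D}.

In this paper we make no assumption on $\tau$ beyond genericity. We solve this problem, and we find the subrepresentation that replaces $\pi_0$ when $\pi_0$ does not embed.

\subsection{}\label{objects}
Write the cuspidal support of $\tau$ as $(M_1,\sigma_\lambda)$, with $M_1\subset M$, $\sigma$ unitary and $\lambda\in a_{M_1}^*$. The zeros of the $\mu$ function at $\sigma$ define a root system $\Sigma_\sigma$. For $\alpha\in\Sigma_\sigma$, let $\alpha^*$ be the positive multiple of $\check\alpha$ such that the corresponding corank one induction of $\sigma_\nu$, for $\nu$ real, reduces at $\langle\nu,\alpha^*\rangle=\pm1$. The $\alpha^*$ form a root system (Theorem \ref{mu}).

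Let $\g$ be the complex reductive Lie algebra with Cartan subalgebra $\ft=a_{M_1}^*\otimes\C$ and with these roots. Put
\[
\g(i)=\{x\in\g:[\lambda,x]=ix\}.
\]
The centralizer $H$ of $\lambda$ in the adjoint group of $\g$ has finitely many orbits on $\g(1)$. We use two constructions.

\begin{itemize}
\item The subgroup $P$ determines a parabolic subalgebra $\p\subset\g$. We write $\cO_P$ for the orbit of a general element of $\p(1)=\p\cap\g(1)$.
\item Each orbit $\cO\subset\g(1)$ determines a generic costandard module $\nabla_\cO=I_Q^G(\rho_\eta)$. Choose an $\mathfrak{sl}_2$-triple $(x,h,f)$ with $x\in\cO$ and $h\in\ft$, and put $\eta=\lambda-h/2$. Then $Q=LN$ is the parabolic subgroup in whose negative chamber $\eta$ lies, and $\rho$ is the generic irreducible representation of $L$ with cuspidal support $(M_1,\sigma_{h/2})$. We show in Proposition \ref{upper} that $\rho$ is tempered. The associated standard module is $\Delta_\cO=I_{\overline Q}^G(\rho_\eta)$.
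\end{itemize}

\subsection{}
For an irreducible representation $\pi$, let $d(\pi)$ be the length of the real exponent in its Langlands data. Here is our main result.

\begin{thm}\label{main}
Let $G$ be quasi-split, let $P=MU$ be any parabolic subgroup, and let $\tau$ be any irreducible generic representation of $M$.
\begin{enumerate}
\item Exactly one subrepresentation of $I_P^G(\tau)$ is isomorphic to a generic costandard module. It is isomorphic to $\nabla_{\cO_P}$.
\item Let $J$ be the irreducible subrepresentation of $\nabla_{\cO_P}$. Then $\Hom_G(J,I_P^G(\tau))$ has dimension one, $J$ lies in every generic subrepresentation of $I_P^G(\tau)$, and $d(\pi)\geq d(J)$ for every irreducible subrepresentation $\pi$ of $I_P^G(\tau)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{whittaker}
Exactly one quotient of $I_P^G(\tau)$ is isomorphic to a generic standard module, namely to $\Delta_{\cO_{\overline P}}$. In particular, $I_P^G(\tau)$ has the same Whittaker model as $\Delta_{\cO_{\overline P}}$, and this model has a unique irreducible quotient.
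\end{cor}

The next theorem gives the exact range in which generalized injectivity holds.

\begin{thm}\label{criterion}
With $G,P,\tau$ as in Theorem \ref{main}, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the generic subquotient $\pi_0$ is a subrepresentation of $I_P^G(\tau)$;
\item the orbit $\cO_P$ is open in $\g(1)$;
\item $\g(1)=\p(1)+[x,\g(0)]$ for some $x\in\p(1)$.
\end{enumerate}
These conditions hold if $\tau=\tau'_\nu$, where $\tau'$ is tempered and $\nu\in a_M^*$ satisfies $\langle\nu,\alpha^*\rangle>-1$ for all $\alpha\in\Sigma_\sigma$ occurring in $U$. In particular they hold for standard modules.
\end{thm}

The last sentence is the theorem of Dijols and Solleveld. Our proof uses only its cuspidal case.

A generic standard module can also have non-generic irreducible subrepresentations; see the example of Tadi\'c reported in \cite{CS}. One might hope that they all lie in the $L$-packet of $\pi_0$. This would be the natural strengthening of the conjecture to the whole socle. It is false, since an $L$-packet does not contain both tempered and non-tempered representations.

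\begin{thm}\label{counter}
The split group $SO_{11}(F)$ has a generic standard module whose generic subquotient is tempered and which has a non-tempered irreducible subrepresentation.
\end{thm}

We do not determine the whole socle of $I_P^G(\tau)$, even for standard modules.

\subsection{}
For $GL_n$, the statement on Whittaker models in Corollary \ref{whittaker} is due to Droschl \cite{Dr}, who describes the standard module by the generic extension of multisegments. For unramified principal series of split groups, the study of Whittaker models through the subspaces $\p(1)$ goes back to Reeder \cite{Re1,Re2}, and we claim no novelty in that case. Solleveld \cite{So2} uses closure relations in $\g(1)$ to construct maps between standard modules of graded Hecke algebras. We rely on his reduction to these algebras and on the classification of Kazhdan and Lusztig. Both enter only through Proposition \ref{chambers}, which describes the cuspidal Jacquet modules of generic and of tempered representations.

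Section \ref{prelim} collects known results. In Section \ref{setting} we reduce the existence of certain maps into $I_P^G(\tau)$ to the non-vanishing of one summand of a Jacquet module. Section \ref{orbits} relates Jacquet modules to orbits in $\g(1)$. Theorem \ref{main} and its corollary are proved in Section \ref{characterization}. The main point is that, among the subquotients of $\nabla_{\cO_P}$, only $J$ contributes to the summand in question. Sections \ref{conditions} and \ref{other} prove Theorems \ref{criterion} and \ref{counter}. The Appendix states the two results on Hecke algebras that we need.

\begin{notations}
Representations are smooth, complex and of finite length. Induction $I_P^G$ and the Jacquet functor $r_P^G$ are normalized. We write $\pi\leq V$ if $\pi$ is a subquotient of $V$, and $\overline P$ for the parabolic subgroup opposite to $P$.
\end{notations}

\section{Preliminaries}\label{prelim}

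\subsection{Basic objects}
Fix a Borel subgroup $P_0=M_0U_0$ and a maximal split torus $A_0\subset M_0$, with Weyl group $W^G$. All parabolic and Levi subgroups contain $A_0$. For Levi subgroups $M\subset L$, let $\cP^L(M)$ be the set of parabolic subgroups of $L$ with Levi factor $M$; we omit the superscript when $L=G$. Let $\Sigma(P)$ be the set of reduced roots of the split component $A_M$ in the unipotent radical of $P$.

Each $a_M^*$ is a subspace of $a_{M_0}^*$, on which we fix a $W^G$-invariant scalar product $(\ ,\ )$. Thus $\langle\nu,\check\alpha\rangle$ has the sign of $(\nu,\alpha)$. The twist $\tau_\nu$ of $\tau$ by $\nu\in a_M^*$ is normalized as in \cite{D}.

\begin{convention}
Fix a non-degenerate character $\psi$ of $U_0$. The functor $V\mapsto V_{U_0,\psi}$ is exact, and $V$ is \emph{generic} if $V_{U_0,\psi}\neq0$. A representation $\tau$ of a Levi subgroup $M$ is called generic if $I_P^G(\tau)$ is. This does not depend on $P\in\cP(M)$ and is invariant under conjugation.

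By \cite{Ro}, it is the usual genericity for a Whittaker datum of $M$, and $\dim I_P^G(\tau)_{U_0,\psi}\leq1$ for irreducible $\tau$. Consequently, each generic cuspidal support for $M$ is the support of exactly one generic irreducible representation of $M$. As in \cite{D}, we refer to this uniqueness as [U].
\end{convention}

A costandard module is $I_Q^G(\rho_\eta)$, where $Q=LN$, $\rho$ is irreducible and tempered, and $\eta\in a_L^*$ satisfies $(\eta,\alpha)<0$ for all $\alpha\in\Sigma(Q)$.

\begin{thm}[{Langlands classification; \cite[XI.2]{BW}, \cite[VII.4]{Ren}}]\label{LC}
A costandard module $\nabla=I_Q^G(\rho_\eta)$ has a unique irreducible subrepresentation $J$. Every irreducible representation arises in this way, from data $(Q,\rho,\eta)$ which are unique up to conjugation. Put $d(J)=\|\eta\|$. Then $d(\pi)<d(J)$ for every irreducible subquotient $\pi$ of $\nabla/J$.
\end{thm}

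The last assertion follows from \cite[XI.2.13]{BW}, because the norm is strictly increasing for the dominance order on dominant elements.

From now on $\sigma$ is an irreducible unitary generic cuspidal representation of a Levi subgroup $M_1$.

\begin{thm}[{\cite[Theorem 1]{CS}; in this generality \cite[Theorems E and F]{OS}}]\label{cusp}
If $\lambda\in a_{M_1}^*$ lies in the closed positive chamber of $P'\in\cP(M_1)$, the generic subquotient of $I_{P'}^G(\sigma_\lambda)$ is a subrepresentation.
\end{thm}

\subsection{The $\mu$ function}
For a reduced root $\alpha$ of $A_{M_1}$, let $(M_1)_\alpha$ be the corresponding Levi subgroup, in which $M_1$ is maximal. Let $\Sigma_\sigma$ be the set of those $\alpha$ with $\mu^{(M_1)_\alpha}(\sigma)=0$.

\begin{thm}\label{mu}
\begin{enumerate}
\item \textup{(Silberger \cite{Si1}, \cite[3.5]{Si2})} The set $\Sigma_\sigma$ is a root system. Its Weyl group $W_\sigma$ is realized by elements of $G$ which normalize $M_1$ and fix the class of $\sigma$.

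Let $\nu\in a_{M_1}^*$ with $\langle\nu,\check\alpha\rangle\neq0$. If $\alpha\notin\Sigma_\sigma$, the representations of $(M_1)_\alpha$ induced from $\sigma_\nu$ are irreducible. If $\alpha\in\Sigma_\sigma$, there is a positive multiple $\alpha^*$ of $\check\alpha$ such that they reduce exactly for $\langle\nu,\alpha^*\rangle=\pm1$. These are the real poles of $\mu^{(M_1)_\alpha}$.
\item \textup{(Heiermann--Opdam, Solleveld)} The set $R=\{\alpha^*:\alpha\in\Sigma_\sigma\}$ is a reduced root system, with Weyl group $W_\sigma$.
\end{enumerate}
\end{thm}

Part (2) uses that $G$ is quasi-split and $\sigma$ generic. In characteristic zero it is the condition on the labels in \cite[Theorem 4.1]{HO}, which is verified in the proof of \cite[Theorem 5.1]{HO}. For arbitrary $F$ it is the statement that the graded Hecke algebras of a generic Bernstein block have equal parameters, proved in \cite{So2} in the section on the transfer to $p$-adic groups.

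Let $\g\supset\ft$ be as in \S\ref{objects}. The coroot of $\alpha^*$ is a positive multiple of $\alpha$. To a parabolic subgroup $P=MU$ with $M\supset M_1$ we attach $\p=\fm\oplus\fu$, spanned by $\ft$ and the root spaces of the $\alpha^*$ with $\alpha$ occurring in $P$. The Lie algebra constructed from $(M,\sigma)$ in place of $(G,\sigma)$ is $\fm$. For $P'\in\cP(M_1)$, the subalgebra $\p'$ is a Borel subalgebra.

\subsection{Some results on Jacquet modules}

\begin{dfn}
For a representation $V$ of a Levi subgroup $L\supset M_1$ and $\lambda\in a_{M_1}^*$, put
\[
\cC^L_\lambda(V)=\{P'\in\cP^L(M_1):\sigma_\lambda\leq r_{P'}^L(V)\}.
\]
We write $\cC_\lambda$ for $\cC_\lambda^G$.
\end{dfn}

By exactness, $\cC_\lambda(V)$ is the union of the $\cC_\lambda(\pi)$ over the irreducible $\pi\leq V$. We also have $\cC^L_\lambda(V_\eta)=\cC^L_{\lambda-\eta}(V)$ for $\eta\in a_L^*$.

\begin{prop}\label{jacquet}
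Let $P'\in\cP(M_1)$.
\begin{enumerate}
\item $P'\in\cC_\lambda(V)$ if and only if $\Hom_G(V,I_{P'}^G(\sigma_\lambda))\neq0$. An irreducible $\pi$ has cuspidal support $(M_1,\sigma_\lambda)$ if and only if $\cC_\lambda(\pi)\neq\emptyset$.
\item Let $Q=LN$ and let $\rho$ be a representation of $L$. Then $P'\in\cC_\lambda(I_Q^G(\rho))$ if and only if there is $w\in W^G$ with $M_1\subset wL$ and $P'\cap wL\in\cC^{wL}_\lambda(w\rho)$.
\item An irreducible $\pi$ with cuspidal support $(M_1,\sigma_\lambda)$ is tempered if and only if $\lambda\in\sum_{\alpha\in\Sigma(P'')}\R_{\geq0}\,\alpha$ for every $P''\in\cC_\lambda(\pi)$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is Frobenius reciprocity, together with the fact that an irreducible cuspidal subquotient of a representation of finite length is also a quotient.

Part (2) is the geometric lemma \cite{BZ}. Its terms with $M_1\not\subset wL$ are properly induced representations of $M_1$, so they have no cuspidal subquotient.

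Part (3) is Casselman's criterion \cite[III.2.2]{Wa}. The exponents of $\pi$ are restrictions of the central characters of the cuspidal subquotients of its Jacquet modules, and these subquotients are conjugate to $\sigma_\lambda$.
\end{proof}

\section{Setting and first results on embeddings}\label{setting}

\subsection{The setting}
Fix $P=MU$ and an irreducible generic representation $\tau$ of $M$, with cuspidal support $(M_1,\sigma_\lambda)$. Then $\sigma$ is generic, since $I_P^G(\tau)$ is a subquotient of a representation induced from $\sigma_\lambda$.

For a representation $V$ of $G$, let $r_\tau(V)$ be the direct summand of $r_P^G(V)$ whose irreducible subquotients have the same cuspidal support as $\tau$. The functor $r_\tau$ is exact. Frobenius reciprocity and transitivity of Jacquet modules give
\begin{gather}
\Hom_G(V,I_P^G(\tau))=\Hom_M(r_\tau(V),\tau),\label{frob}\\
r_\tau(V)\neq0\iff\text{some }P'\in\cC_\lambda(V)\text{ is contained in }P.\label{supp}
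\end{gather}

Suppose that $\dim V_{U_0,\psi}=1$. A subrepresentation $A\subset V$ is then generic exactly when $V/A$ is not. So the intersection of two generic subrepresentations is generic, and $V$ has a smallest generic subrepresentation $V^\circ$. The proper subrepresentations of $V^\circ$ are not generic. Hence \emph{every non-zero quotient of $V^\circ$ is generic}.

\subsection{Maps into induced representations}
The following lemma is in the spirit of the description of the Jacquet modules of the Gelfand--Graev representation in \cite{BH}.

\begin{lemma}\label{key}
Let $\dim V_{U_0,\psi}=1$. The space $\Hom_G(V^\circ,I_P^G(\tau))$ has dimension one if $r_\tau(V^\circ)\neq0$, and is zero otherwise.
\end{lemma}

\begin{proof}
If $r_\tau(V^\circ)=0$, the space is zero by \eqref{frob}. Otherwise, let $\tau''$ be an irreducible quotient of $r_\tau(V^\circ)$. There is a non-zero map $V^\circ\to I_P^G(\tau'')$. Its image is generic, so $\tau''$ is generic. As $\tau''$ has the same cuspidal support as $\tau$, [U] gives $\tau''\cong\tau$. Thus the space is non-zero.

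Any non-zero map $V^\circ\to I_P^G(\tau)$ has generic image. It therefore induces a non-zero map between the one-dimensional spaces of $(U_0,\psi)$-coinvariants. So the dimension is at most one.
\end{proof}

\begin{lemma}\label{sameborel}
If $P',P''\in\cP(M_1)$ satisfy $\p'=\p''$, then $I_{P'}^G(\sigma_\nu)\cong I_{P''}^G(\sigma_\nu)$ for every $\nu\in a_{M_1}^*$.
\end{lemma}

\begin{proof}
A minimal gallery from $P'$ to $P''$ crosses no wall of $\Sigma_\sigma$. So we may assume that $P'$ and $P''$ are adjacent along a root $\alpha\notin\Sigma_\sigma$. By induction in stages, it suffices to compare the two induced representations of $(M_1)_\alpha$.

They have the same composition factors. If $\langle\nu,\check\alpha\rangle\neq0$, they are irreducible by Theorem \ref{mu}. If $\langle\nu,\check\alpha\rangle=0$, they are twists of unitary representations. In both cases they are semisimple, hence isomorphic.
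\end{proof}

\section{Description of Jacquet modules via nilpotent orbits}\label{orbits}

\subsection{Orbits in $\g(1)$}
In this section $\lambda\in a_{M_1}^*$ is arbitrary, and $P$ is any parabolic subgroup whose Levi factor contains $M_1$. We put $\p(i)=\p\cap\g(i)$, and write $W_\lambda$ for the stabilizer of $\lambda$ in $W_\sigma$. It is the Weyl group of the connected group $H$.

A \emph{graded triple} is an $\mathfrak{sl}_2$-triple $(x,h,f)$ in $\g(1)\times\g(0)\times\g(-1)$; the zero triple is allowed. We use the following standard facts \cite{KL,Lu4}. The group $H$ has finitely many orbits on $\g(1)$, so one of them is open and dense. Every $x\in\g(1)$ belongs to a graded triple, which is unique up to the stabilizer of $x$ in $H$.

The stabilizer of $\p$ in $H$ is parabolic, so $H\cdot\p(1)$ is closed and irreducible. It is therefore the closure of a single orbit, which is $\cO_P$.

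\begin{lemma}\label{adapted}
\begin{enumerate}
\item There is $P'\in\cP(M_1)$ with $P'\subset P$ and $\p'(1)=\p(1)$.
\item If an orbit $\cO$ meets $\p(1)$, there is a graded triple $(x,h,f)$ with $x\in\cO\cap\p(1)$ and $h\in\ft$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose $P''\in\cP^M(M_1)$ for which $\lambda$ is dominant, and take $P'=P''U$.

For (2), start from any graded triple with $x\in\cO$. The set of $H$-conjugates of $\p$ which contain $x$ is a non-empty projective variety. It is stable under the one-parameter subgroup of $H$ with derivative $h$, which therefore has a fixed point on it. After conjugating the triple by $H$, we may assume that $x\in\p$ and that $h$ normalizes $\p$. Then $h$ is a semisimple element of $\p(0)$, and the stabilizer of $\p$ in $H$ conjugates it into $\ft$.
\end{proof}

Let $(x,h,f)$ be a graded triple with $h\in\ft$. Then $h\in a_{M_1}^*$, since $h\in[\g,\g]$ and the roots take integral values on it. The orbit $\cO$ of $x$ determines $h$ up to $W_\lambda$. We put
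\[
\eta=\lambda-h/2,\qquad d(\cO)=\|\eta\|,
\]
and we mark the $c$-eigenspaces of $\operatorname{ad}\eta$ with a superscript $c$.

Let $L\supset M_1$ be the Levi subgroup whose roots are the roots of $A_{M_1}$ orthogonal to $\eta$. Then $\eta\in a_L^*$. Let $Q\in\cP(L)$ be defined by $(\eta,\alpha)<0$ for $\alpha\in\Sigma(Q)$. Thus $\fl=\g^0$ and $\q=\bigoplus_{c\leq0}\g^c$. This parabolic subalgebra was introduced by Lusztig \cite{Lu4}.

\begin{lemma}\label{sl2}
\begin{enumerate}
\item The triple lies in $\fl$, and $(h,\eta)=0$.
\item If $P'\in\cP(M_1)$ and $x\in\p'$, then $h\in\sum_{\alpha\in\Sigma(P')}\R_{\geq0}\,\alpha$.
\item For $c<1$ we have $[x,\g(0)^c]=\g(1)^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements $\lambda$ and $h/2$ have the same brackets with $x$, $h$ and $f$, so the triple lies in $\fl$. Then $h=[x,f]$ lies in the span of the coroots of $\fl$, and these are orthogonal to $\eta$.

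(2) The element $x=[h,x]/2$ lies in the nilradical of $\p'$. So it kills the highest weight vector of each finite-dimensional irreducible $\g$-module. Hence every dominant integral weight is non-negative on $h$. As $h\in[\g,\g]$, it is a non-negative combination of positive coroots.

(3) The space $\g^c$ is a module for the triple, and $\g(i)^c$ is its $h$-weight space of weight $2(i-c)$. In a finite-dimensional $\mathfrak{sl}_2$-module, every vector of positive weight lies in the image of $x$.
\end{proof}

\begin{lemma}\label{semi}
If $\cO'\subset\overline\cO$, then $d(\cO')\geq d(\cO)$.
\end{lemma}

\begin{proof}
Let $(x,h,f)$, $\eta$ and $Q$ belong to $\cO$. The closed set $H\cdot\q(1)$ contains $x$, so $\cO'$ meets $\q(1)$. Lemma \ref{adapted} gives $P'\in\cP(M_1)$ inside $Q$ and a graded triple $(x',h',f')$ with $x'\in\cO'\cap\p'$ and $h'\in\ft$.

We have $(\alpha,\eta)\leq0$ for all $\alpha\in\Sigma(P')$, so $(h',\eta)\leq0$ by Lemma \ref{sl2}(2). With $\eta'=\lambda-h'/2$, Lemma \ref{sl2}(1) gives
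\[
\|\eta'\|\,\|\eta\|\geq(\eta',\eta)\geq(\lambda,\eta)=\|\eta\|^2.\qedhere
\]
\end{proof}

\subsection{Generic and tempered representations}

\begin{prop}\label{chambers}
Let $\pi$ be irreducible with cuspidal support $(M_1,\sigma_\lambda)$, and let $P'\in\cP(M_1)$.
\begin{enumerate}
\item If $\pi$ is generic, then $P'\in\cC_\lambda(\pi)$ if and only if $\p'(1)$ meets the open orbit of $\g(1)$.
\item If $\pi$ is tempered and $P'\in\cC_\lambda(\pi)$, there is an $\mathfrak{sl}_2$-triple $(x,2\lambda,f)$ with $x\in\p'$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the notation $P_1$, $\fb$, $\HH$, $\cE$, $\Gamma$, $\cB_{x,w}$, $E_x$ of the Appendix. Write $\p'=w\fb$ with $w\in W_\sigma$. By Lemma \ref{sameborel} and Theorem \ref{mu}(1),
\[
I_{P'}^G(\sigma_\lambda)\cong I_{wP_1}^G(\sigma_\lambda)\cong I_{P_1}^G(\sigma_{w^{-1}\lambda}).
\]
So Proposition \ref{jacquet}(1) and Theorem \ref{A1} give
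\begin{equation}\label{weights}
P'\in\cC_\lambda(\pi)\iff w^{-1}\lambda\text{ is a weight of }\cE(\pi).
\end{equation}
By Clifford theory, the restriction of $\cE(\pi)$ to $\HH$ is a direct sum of irreducible modules which are conjugate under $\Gamma$. The weights in $W_\sigma\lambda$ are those of the summands with central character $W_\sigma\lambda$. There is at least one such summand, because $\cC_\lambda(\pi)\neq\emptyset$.

\smallskip
(1) By Theorem \ref{cusp} and \eqref{weights}, $\cE(\pi)$ has a dominant weight. Since $\Gamma$ preserves dominance, so does every irreducible summand. Let $E$ be a summand with central character $W_\sigma\lambda$, and let $\lambda^+=v^{-1}\lambda$, with $v\in W_\sigma$, be its dominant weight. Take $x$ in the open orbit. We claim that $E\cong E_x^{A(x)}$.

Every $H$-conjugate of $v\fb$ contains $\g(1)$, so $\cB_{x,v}$ is the whole flag variety of $H$. Its homology has dimension $|W_\lambda|$, and $A(x)$ acts trivially on it because $H$ is connected. By Theorem \ref{A2}, $E_x^{A(x)}$ is irreducible and has the weight $\lambda^+$ with multiplicity $|W_\lambda|$.

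Both $E$ and $E_x^{A(x)}$ are quotients of $\HH\otimes_{\C[\ft]}\C_{\lambda^+}$. In this module $\lambda^+$ has multiplicity exactly $|W_\lambda|$, so only one composition factor has that weight. This proves the claim.

Finally, $H_*(\cB_{x,w})^{A(x)}$ is non-zero exactly when $\cB_{x,w}\neq\emptyset$, as one sees in degree zero. This happens exactly when $w\fb$ meets the orbit of $x$. Now apply \eqref{weights}.

\smallskip
(2) Let $\lambda'$ be any weight of $\cE(\pi)$. By Lemma \ref{sameborel}, $\cC_{\lambda'}(\pi)$ contains every $P''\in\cP(M_1)$ with $\p''=\fb$. By Proposition \ref{jacquet}(3), $\lambda'$ pairs non-negatively with the closed chamber in $a_{M_1}^*$ of each such $P''$. The union of these chambers is the closed dominant chamber of $\fb$. Hence $\lambda'$ is a non-negative combination of the positive coroots of $\g$.

By \eqref{weights}, some irreducible summand $E$ has the weight $w^{-1}\lambda$, and we have just seen that Theorem \ref{A2}(2) applies to it. So $E$ is a subquotient of $E_x$ for a triple $(x,2\lambda,f)$, and $\cB_{x,w}\neq\emptyset$. Conjugating the triple by $H$, which fixes $2\lambda$, we obtain $x\in w\fb=\p'$.
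\end{proof}

Levi subgroups of $G$ are quasi-split, so the proposition also applies to them.

\section{Characterization of the costandard subrepresentation}\label{characterization}

\subsection{The costandard module of an orbit}
Let $\cO\subset\g(1)$ be an orbit, with $(x,h,f)$, $\eta$, $L$ and $Q$ as in Section \ref{orbits}. Let $\rho$ be the generic irreducible representation of $L$ with cuspidal support $(M_1,\sigma_{h/2})$, and put $\nabla_\cO=I_Q^G(\rho_\eta)$.

Another choice of triple replaces $h$ by a conjugate under $W_\lambda$. Since $W_\lambda$ fixes $\sigma_\lambda$, it replaces $(Q,\rho,\eta)$ by a conjugate under $G$. So the class of $\nabla_\cO$ depends only on $\cO$.

\begin{prop}\label{upper}
The representation $\rho$ is tempered, so that $\nabla_\cO$ is a generic costandard module. If $\cO$ meets $\p(1)$, then $r_\tau(\nabla_\cO)\neq0$.
\end{prop}

\begin{proof}
Apply Proposition \ref{chambers}(1) to $L$ and the parameter $h/2$. Since $\eta$ is central in $\fl$, the elements $h/2$ and $\lambda$ define the same grading of $\fl$. By Lemma \ref{sl2}(3) with $c=0$, the element $x$ lies in the open orbit of $\fl(1)$. Hence $P''\in\cP^L(M_1)$ belongs to $\cC^L_{h/2}(\rho)$ exactly when $\p''$ meets this orbit.

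Every element of this orbit belongs to a triple with the same middle element $h$. So Lemma \ref{sl2}(2), applied in $\fl$, and Proposition \ref{jacquet}(3) show that $\rho$ is tempered.

Suppose that $\cO$ meets $\p(1)$. By Lemma \ref{adapted}, we may choose the triple so that $x\in\p'$ for some $P'\in\cP(M_1)$ contained in $P$. Then $x\in\p'\cap\fl$, so
\[
P'\cap L\in\cC^L_{h/2}(\rho)=\cC^L_\lambda(\rho_\eta).
\]
Proposition \ref{jacquet}(2) gives $P'\in\cC_\lambda(\nabla_\cO)$, and we conclude by \eqref{supp}.
\end{proof}

\subsection{A lower bound for Langlands parameters}

\begin{prop}\label{lower}
If $\pi$ is irreducible and $r_\tau(\pi)\neq0$, then $d(\pi)\geq d(\cO_P)$.
\end{prop}

\begin{proof}
By \eqref{supp}, there is $P'\in\cC_\lambda(\pi)$ contained in $P$. Embed $\pi$ in its costandard module $I_{Q'}^G(\rho'_{\eta'})$, where $Q'=L'N'$; here $\rho'$ need not be generic. By Proposition \ref{jacquet}(2), after conjugating $(Q',\rho',\eta')$ we have $M_1\subset L'$ and
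\[
P'\cap L'\in\cC^{L'}_\lambda(\rho'_{\eta'})=\cC^{L'}_{\lambda-\eta'}(\rho').
\]
As $\rho'$ is tempered, Proposition \ref{chambers}(2) for $L'$ gives a triple $(x',2(\lambda-\eta'),f')$ in $\fl'$ with $x'\in\p'$.

The element $\eta'$ is central in $\fl'$, so this triple is graded. The orbit $\cO'$ of $x'$ therefore satisfies $d(\cO')=\|\eta'\|=d(\pi)$. Since $x'\in\p(1)$, we have $\cO'\subset\overline{\cO_P}$, and Lemma \ref{semi} applies.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $\nabla=\nabla_{\cO_P}$ and $I=I_P^G(\tau)$. The irreducible subrepresentation $J$ of $\nabla$ satisfies $d(J)=d(\cO_P)$. As it is the only one, $J\subset\nabla^\circ\subset\nabla$.

By Theorem \ref{LC}, every irreducible subquotient $\pi$ of $\nabla/J$ has $d(\pi)<d(\cO_P)$. Proposition \ref{lower} then gives $r_\tau(\nabla/J)=0$. Together with Proposition \ref{upper}, this shows that
\[
r_\tau(J)=r_\tau(\nabla^\circ)=r_\tau(\nabla)\neq0.
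\]
By \eqref{frob}, the restriction maps
\[
\Hom_G(\nabla,I)\longrightarrow\Hom_G(\nabla^\circ,I)\longrightarrow\Hom_G(J,I)
\]
are bijective. By Lemma \ref{key}, the middle space has dimension one. So all three do, and a non-zero map $\nabla\to I$ is non-zero on $J$. Such a map is injective, because $J$ lies in every non-zero subrepresentation of $\nabla$. We identify $\nabla$ with its image.

Since $\nabla$ is generic, $I^\circ=\nabla^\circ$. Hence every generic subrepresentation of $I$ contains $J$. If one of them is a costandard module, it is the costandard module of $J$, so it is isomorphic to $\nabla$. It then equals $\nabla$, because $\dim\Hom_G(\nabla,I)=1$.

Finally, an irreducible subrepresentation $\pi$ of $I$ has $r_\tau(\pi)\neq0$ by \eqref{frob}. So $d(\pi)\geq d(J)$ by Proposition \ref{lower}. \qed

\subsection{Proof of Corollary \ref{whittaker}}
The contragredient of a tempered representation $\rho$ is its complex conjugate $\bar\rho$. So passing to contragredients exchanges $\psi$-generic standard modules and $\bar\psi$-generic costandard modules.

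Theorem \ref{main}, applied to the group $M$ and the parabolic subgroup $M$, shows that $\tau$ is itself a generic costandard module of $M$. (This is the standard module conjecture \cite{HM,HO}.) Hence the contragredient $\tau^\vee$ is $\bar\psi$-generic. Theorem \ref{main} now gives a unique $\bar\psi$-generic costandard subrepresentation of $I_P^G(\tau^\vee)$, and dually a unique generic standard quotient of $I_P^G(\tau)$.

It remains to identify this quotient. The cuspidal support of $\tau^\vee$ is $(M_1,\bar\sigma_{-\lambda})$. It has the same Lie algebra $\g$, with the opposite grading. A Chevalley involution acting by $-1$ on $\ft$ normalizes $H$ and maps $\overline\p(1)$ onto $\p\cap\g(-1)$. So if $\cO_{\overline P}$ has the data $(h,\eta,Q,\rho)$, the orbit attached to $(P,\tau^\vee)$ has the data $(-h,-\eta,\overline Q,\bar\rho)$. Thus $I_{\overline Q}^G(\bar\rho_{-\eta})$ embeds in $I_P^G(\tau^\vee)$, and $I_P^G(\tau)$ maps onto $I_{\overline Q}^G(\rho_\eta)=\Delta_{\cO_{\overline P}}$.

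The Whittaker functional of $I_P^G(\tau)$ is unique up to a scalar, so it factors through this quotient. The two Whittaker models therefore coincide. As a non-zero quotient of a standard module, the common model has a unique irreducible quotient. \qed

\section{Conditions for the generic subquotient to be a subrepresentation}\label{conditions}

\subsection{Proof of Theorem \ref{criterion}}
Apply Lemma \ref{key} to $V=V^\circ=\pi_0$. With \eqref{supp}, it shows that (i) holds exactly when some $P'\in\cC_\lambda(\pi_0)$ is contained in $P$. By Proposition \ref{chambers}(1) and Lemma \ref{adapted}(1), this happens exactly when $\p(1)$ meets the open orbit. So (i) and (ii) are equivalent.

If $x\in\p(1)$ lies in the open orbit, then $[x,\g(0)]=\g(1)$, which gives (iii). Conversely, (iii) says that the action map $H\times\p(1)\to\g(1)$ has surjective differential at $(1,x)$. Its image is then dense, which gives (ii).

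Now let $\tau=\tau'_\nu$ be as in the statement. The tempered representation $\tau'$ has cuspidal support $(M_1,\sigma_{\lambda-\nu})$. Proposition \ref{chambers}(2) for $M$ gives a triple $(x,2(\lambda-\nu),f)$ in $\fm$. It is graded, with $\eta=\nu$, and $x\in\p(1)$.

By hypothesis, all eigenvalues of $\operatorname{ad}\nu$ on the opposite nilradical $\overline\fu$ are smaller than $1$. So Lemma \ref{sl2}(3) gives $\overline\fu\cap\g(1)\subset[x,\g(0)]$, and (iii) holds. \qed

\subsection{Examples}
The bound $-1$ in Theorem \ref{criterion} cannot be lowered. Indeed, if $G=(M_1)_\alpha$, $M=M_1$ and $\langle\lambda,\alpha^*\rangle=-1$ for the root $\alpha$ in $U$, then $\p(1)=0\neq\g(1)$. The next example shows that the inequality is not necessary.

\begin{example}
Take $G=GL_3(F)$ and the principal series $1\times|\cdot|\times1$, so that $\lambda=(0,1,0)$. Then $\g(1)=\C E_{21}\oplus\C E_{23}$ and $\p(1)=\C E_{23}$. The group $H$ is transitive on $\g(1)\setminus\{0\}$. So the generic subquotient is a subrepresentation, although a simple root takes the value $-1$ on $\lambda$.
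\end{example}

\begin{example}
Let $G$ be split of type $G_2$, let $\sigma$ be the trivial character of $M_0$, and let $2\lambda$ be the middle element of a subregular triple. Then $H\cong GL_2(\C)$, and $\g(1)$ is the space of binary cubic forms. For $P\in\cP(M_0)$, the subspace $\p(1)$ consists of the forms divisible by the $j$-th power of a fixed linear form, for some $0\leq j\leq4$.

The generic subquotient of $I_P^G(\sigma_\lambda)$ is a subrepresentation exactly when $j\leq1$. For $j=2,3,4$, the costandard subrepresentation is attached respectively to the forms with a double root, the forms with a triple root, and zero.
\end{example}

\section{The other subrepresentations of a standard module}\label{other}

We prove Theorem \ref{counter}. The symbols $\times$ and $\rtimes$ denote parabolic induction in general linear groups and in split odd orthogonal groups. Let $\delta[a,b]$ be the irreducible subrepresentation of $|\cdot|^a\times|\cdot|^{a-1}\times\dots\times|\cdot|^b$. We call $(a_1,\dots,a_n)$ an \emph{exponent} of $V$ if $|\cdot|^{a_1}\otimes\dots\otimes|\cdot|^{a_n}\leq r_{P_0}^G(V)$. Consider the representation
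\[
\Pi=\delta[\tfrac32,\tfrac12]\times\delta[\tfrac32,-\tfrac12]\rtimes1
\]
of $SO_{11}(F)$. The centres of the two segments satisfy $1>\frac12>0$, so $\Pi$ is a generic standard module. Let $\mathrm{St}\subset|\cdot|^{1/2}\rtimes1$ be the Steinberg representation of $SO_3(F)$.

\begin{lemma}\label{temp}
The generic subquotient of $\Pi$ is tempered. Every tempered irreducible subquotient of $\Pi$ has an exponent whose first entry is $\frac12$.
\end{lemma}

\begin{proof}
The representation $T=\delta[\frac32,-\frac32]\rtimes\mathrm{St}$ is tempered and generic, and has the same cuspidal support as $\Pi$. The first assertion follows from [U].

A tempered irreducible subquotient $\pi$ of $\Pi$ embeds in some
\[
\delta[a_1,-a_1]\times\dots\times\delta[a_k,-a_k]\rtimes\pi',
\]
where $\pi'$ is a discrete series representation of $SO_{2m+1}(F)$. The cuspidal support of $\pi'$ is given by a distinguished nilpotent orbit of $\mathfrak{sp}_{2m}$, that is, by a partition of $2m$ into distinct even parts (\cite{KL}; see also \cite[\S4]{D}). Each factor $\delta[a_i,-a_i]$ adds two parts equal to $2a_i+1$.

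The resulting partition of $10$ is determined by the cuspidal support of $\Pi$, and it is $(4,4,2)$. Hence $k=1$, $a_1=\frac32$ and $\pi'=\mathrm{St}$. The segments $[\frac32,-\frac32]$ and $[\frac12,\frac12]$ are not linked, so by \cite{Z}
\[
\pi\hookrightarrow T\hookrightarrow\delta[\tfrac32,-\tfrac32]\times|\cdot|^{1/2}\rtimes1\cong|\cdot|^{1/2}\times\delta[\tfrac32,-\tfrac32]\rtimes1.
\]
Frobenius reciprocity gives the required exponent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
The vector $(\frac32,\frac12,-\frac12)$ pairs to $1,1,-1$ with the simple coroots $e_1-e_2$, $e_2-e_3$, $2e_3$ of $SO_7$. By the Bernstein presentation, the Iwahori--Hecke algebra of $SO_7(F)$ has a one-dimensional module with this exponent. The generators attached to the two long simple roots act on it by $-1$, and the third acts by the cardinality of the residue field.

By \cite{Bo}, this module comes from an irreducible representation $\xi$ of $SO_7(F)$ whose Jacquet module along the Borel subgroup is the single character with exponent $(\frac32,\frac12,-\frac12)$. The Jacquet module of $\xi$ along the Siegel parabolic subgroup is then $\delta[\frac32,-\frac12]$. So $\xi\hookrightarrow\delta[\frac32,-\frac12]\rtimes1$, and
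\[
\Pi'=\delta[\tfrac32,\tfrac12]\rtimes\xi\hookrightarrow\Pi.
\]

By the geometric lemma, the first entry of an exponent of $\Pi'$ is the first entry of $(\frac32,\frac12)$, or the negative of its last entry, or the first entry of the exponent of $\xi$. It is therefore $\frac32$ or $-\frac12$. By Lemma \ref{temp}, $\Pi'$ has no tempered irreducible subquotient. Any irreducible subrepresentation of $\Pi'$ is thus a non-tempered subrepresentation of $\Pi$, while the generic subquotient of $\Pi$ is tempered.
\end{proof}

\appendix
\section{Graded Hecke algebras}

For $P_1\in\cP(M_1)$, let $\fb\subset\g$ be its Borel subalgebra and $R^+\subset R$ the corresponding positive system. The graded Hecke algebra $\HH$ is generated by the polynomial ring $\C[\ft]$ and the group algebra of $W_\sigma$, with the relations
\[
s\,p-({}^sp)\,s=\frac{p-{}^sp}{\alpha^*}\qquad(p\in\C[\ft],\ s=s_\alpha\text{ a simple reflection}).
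\]
Its centre is $\C[\ft]^{W_\sigma}$. The \emph{weights} of a finite-dimensional module are the eigencharacters of $\C[\ft]$, viewed as points of $\ft$.

The references differ in their use of left or right modules, in the sign of the parameter, and in the sign of the weights. One passes between these conventions with the maps $s\mapsto-s$ and $p(\nu)\mapsto p(-\nu)$, and with the anti-involution which fixes $\C[\ft]$ and the simple reflections. We normalize so that the Steinberg module has a dominant weight, as the Jacquet module of the Steinberg representation does.

\begin{thm}[{Solleveld \cite[Theorem B]{So1}}]\label{A1}
There are $P_1\in\cP(M_1)$, a finite group $\Gamma$ acting on $a_{M_1}^*$ and preserving $R^+$, a $2$-cocycle $\natural$ of $\Gamma$, and an equivalence $\cE$ between the following categories:
\begin{itemize}
\item representations of $G$ all of whose irreducible subquotients have cuspidal support of the form $(M_1,\sigma_\nu)$ with $\nu\in a_{M_1}^*$;
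\item finite-dimensional $\HH\rtimes\C[\Gamma,\natural]$-modules with all weights in $a_{M_1}^*$.
\end{itemize}
The weights of $\cE(V)$ are the $\nu\in a_{M_1}^*$ such that $\sigma_\nu\leq r_{P_1}^G(V)$.
\end{thm}

The parameters in \cite{So1} are given by the poles of the $\mu$ function. Dividing each root by its parameter gives the presentation above, by Theorem \ref{mu}. The assertion on weights is the compatibility of $\cE$ with Jacquet restriction to $M_1$. It comes from second adjointness, the progenerator in \cite{So1} being induced from the opposite of $P_1$.

For $x\in\g(1)$ and $w\in W_\sigma$, let $\cB_{x,w}$ be the variety of $H$-conjugates of $w\fb$ which contain $x$. Let $A(x)$ be the component group of the stabilizer of $x$ in $H$.

\begin{thm}[{Kazhdan--Lusztig \cite{KL}, Lusztig \cite{Lu}; see also \cite[Chapter 8]{CG}, \cite[\S2]{BC}}]\label{A2}
The space
\[
E_x=\bigoplus_{w\in W_\lambda\backslash W_\sigma}H_*(\cB_{x,w},\C)
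\]
is an $\HH$-module with central character $W_\sigma\lambda$, and the action of $\HH$ commutes with the natural action of $A(x)$. The summand indexed by $w$ is the generalized weight space of weight $w^{-1}\lambda$. Moreover:
\begin{enumerate}
\item If $x$ lies in the open orbit, then $E_x^{A(x)}$ is irreducible.
\item Let $E$ be an irreducible $\HH$-module with central character $W_\sigma\lambda$, all of whose weights are non-negative combinations of positive coroots. Then there is an $\mathfrak{sl}_2$-triple $(x,2\lambda,f)$ such that $E$ is a subquotient of $E_x$.
\end{enumerate}
\end{thm}

\begin{thebibliography}{99}

\bibitem{BC} D. Barbasch and D. Ciubotaru, \emph{Reducibility of generic unipotent standard modules}, arXiv:0909.5243.

\bibitem{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ec. Norm. Sup\'er. 10 (1977), 441--472.

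\bibitem{Bo} A. Borel, \emph{Admissible representations of a semi-simple group over a local field with vectors fixed under an Iwahori subgroup}, Invent. Math. 35 (1976), 233--259.

\bibitem{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{BH} C. J. Bushnell and G. Henniart, \emph{Generalized Whittaker models and the Bernstein center}, Amer. J. Math. 125 (2003), 513--547.

\bibitem{CS} W. Casselman and F. Shahidi, \emph{On irreducibility of standard modules for generic representations}, Ann. Sci. \'Ec. Norm. Sup\'er. 31 (1998), 561--589.

\bibitem{CG} N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem{D} S. Dijols, \emph{The generalized injectivity conjecture}, arXiv:1904.02525.

\bibitem{Dr} J. Droschl, \emph{The generic extension map and modular standard modules}, Pacific J. Math. 343 (2026), 1--37.

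\bibitem{Ha} M. Hanzer, \emph{The generalized injectivity conjecture for classical $p$-adic groups}, Int. Math. Res. Not. (2010), 195--237.

\bibitem{HM} V. Heiermann and G. Mui\'c, \emph{On the standard modules conjecture}, Math. Z. 255 (2007), 847--853.

\bibitem{HO} V. Heiermann and E. Opdam, \emph{On the tempered $L$-functions conjecture}, Amer. J. Math. 135 (2013), 777--799; numbering as in arXiv:0908.0699.

\bibitem{JS} H. Jacquet and J. Shalika, \emph{The Whittaker models of induced representations}, Pacific J. Math. 109 (1983), 107--120.

\bibitem{KL} D. Kazhdan and G. Lusztig, \emph{Proof of the Deligne--Langlands conjecture for Hecke algebras}, Invent. Math. 87 (1987), 153--215.

\bibitem{Lu} G. Lusztig, \emph{Cuspidal local systems and graded Hecke algebras}. I, Publ. Math. IH\'ES 67 (1988), 145--202; II, CMS Conf. Proc. 16 (1995), 217--275; III, Represent. Theory 6 (2002), 202--242.

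\bibitem{Lu4} G. Lusztig, \emph{Study of perverse sheaves arising from graded Lie algebras}, Adv. Math. 112 (1995), 147--217.

\bibitem{OS} E. Opdam and M. Solleveld, \emph{Hermitian duals and generic representations for affine Hecke algebras}, arXiv:2309.04829.

\bibitem{Re1} M. Reeder, \emph{$p$-adic Whittaker functions and vector bundles on flag manifolds}, Compositio Math. 85 (1993), 9--36.

\bibitem{Re2} M. Reeder, \emph{Whittaker functions, prehomogeneous vector spaces and standard representations of $p$-adic groups}, J. Reine Angew. Math. 450 (1994), 83--121.

\bibitem{Ren} D. Renard, \emph{Repr\'esentations des groupes r\'eductifs $p$-adiques}, Cours Sp\'ecialis\'es 17, Soc. Math. France, 2010.

\bibitem{Ro} F. Rodier, \emph{Whittaker models for admissible representations of reductive $p$-adic split groups}, Proc. Sympos. Pure Math. 26 (1973), 425--430.

\bibitem{Si1} A. Silberger, \emph{Special representations of reductive $p$-adic groups are not integrable}, Ann. of Math. 111 (1980), 571--587.

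\bibitem{Si2} A. Silberger, \emph{Discrete series and classification for $p$-adic groups I}, Amer. J. Math. 103 (1981), 1241--1321.

\bibitem{So1} M. Solleveld, \emph{Endomorphism algebras and Hecke algebras for reductive $p$-adic groups}, J. Algebra 606 (2022), 371--470; arXiv:2005.07899.

\bibitem{So2} M. Solleveld, \emph{On submodules of standard modules}, arXiv:2309.10401.

\bibitem{Wa} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003), 235--333.

\bibitem{Z} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ec. Norm. Sup\'er. 13 (1980), 165--210.

\end{thebibliography}

\end{document}
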